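# Tight Algorithms for Connectivity Problems Parameterized by Split-Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegerfeld and Kratsch (WG 2023) solved Steiner Tree, Connected Dominating Set, Connected Vertex Cover and Feedback Vertex Set in randomized time $\alpha^k n^{O(1)}$ on graphs of modular-treewidth $k$, with $\alpha=3,4,5,5$. They proved these bases optimal under the Strong Exponential-Time Hypothesis (SETH).

We attain the same four bases for *split-treewidth*, the largest treewidth of a prime component in the split decomposition. This parameter exceeds modular-treewidth by at most one, can be arbitrarily smaller, and is equally easy to compute. We also determine bases that are new already for modular-treewidth:

- $9$ for Connected Odd Cycle Transversal,
- $12$ for Connected Feedback Vertex Set,
- an explicit $\alpha_q$ for Connected Deletion to $q$-Colorable, for every $q$.

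All these bases are optimal under the primal pathwidth SETH, a weaker hypothesis that survives the announced refutations of SETH. Finally, we solve Steiner Tree in time $3^kn^{O(1)}$ even for multi-clique-width $k$. Under the same hypothesis, Feedback Vertex Set admits no constant base for this parameter.

**Keywords:** connectivity · split decomposition · multi-clique-width · tight algorithms

## 1 Introduction

How much input structure can an algorithm for a connectivity problem handle before the base $\alpha$ of its running time $O^*(\alpha^k)$ has to grow? (The $O^*$-notation suppresses factors polynomial in the input size.) For treewidth $k$, the best known bases come from the cut-and-count technique of Cygan et al. [11]. Hegerfeld and Kratsch [17] carried this technique over to *modular-treewidth*, the largest treewidth of a prime quotient graph in the modular decomposition, and gave matching lower bounds under SETH.

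A module is a restrictive kind of dense structure, since all of its vertices must look alike from the outside. Attaching a pendant vertex to every vertex of a clique already destroys all nontrivial modules. A *split* only requires the edges across a cut to form a complete bipartite graph, so either side may contain vertices that the other side does not see. We decompose a graph along splits [10] and call the largest treewidth of a piece its *split-treewidth*. Our first result is that this additional generality is free for all four problems of [17].

**Theorem 1 (informal).** *Given a split decomposition of width $k$, Monte-Carlo algorithms with one-sided error solve*

- *Steiner Tree in time $O^*(3^k)$,*
- *Connected Dominating Set in time $O^*(4^k)$,*
- *Connected Vertex Cover in time $O^*(5^k)$,*
- *Feedback Vertex Set in time $O^*(5^k)$.*

This contains both algorithmic theorems of [17]. All our algorithms allow polynomially bounded vertex costs, whereas [17] treats Feedback Vertex Set with unit costs only.

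Connected Vertex Cover is the case $q=1$ of deleting a connected set to obtain a $q$-colorable graph, and Connected Odd Cycle Transversal is the case $q=2$. We settle the whole family. Let
$$\alpha_q=\max_{1\le\chi\le q}\left(\binom q\chi+2\sum_{i=0}^{\chi}\binom qi\right),$$
so that $\alpha_1,\dots,\alpha_5=5,9,17,34,67$.

**Theorem 2 (informal).** *Given a split decomposition of width $k$, Monte-Carlo algorithms with one-sided error solve*

- *Connected Deletion to $q$-Colorable in time $O^*(\alpha_q^k)$, for every fixed $q\ge1$,*
- *Connected Feedback Vertex Set in time $O^*(12^k)$.*

Refutations of the Exponential-Time Hypothesis, and hence of SETH, were announced in 2026; see Lampis and Vasilakis [20]. Lower bounds based on SETH therefore need new support. We use the *primal pathwidth SETH* (pw-SETH) of Lampis [19]. It is implied by both variants of SETH used in [17] and remains unrefuted [20].

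**Theorem 3.** *Consider a problem from Theorem 1 or 2, let $\alpha$ be its base, and let $\varepsilon>0$. Unless pw-SETH fails, the problem cannot be solved in time $O^*((\alpha-\varepsilon)^k)$, even if all costs are one and $k$ is the modular-pathwidth.*

For Connected Vertex Cover and Feedback Vertex Set, our bounds hold already for twinclass-pathwidth, so they also contain the lower bound theorem of [17].

*Multi-clique-width* [13] is at most the clique-width and at most the modular-treewidth plus three (see [7]). For this parameter, Chekan and Kratsch [7] solve Connected Vertex Cover and Connected Dominating Set as fast as for clique-width. The other two problems of Theorem 1 behave very differently from each other.

**Theorem 4 (informal).** *Given a multi-clique-width expression with $k$ labels,*

- *Steiner Tree has a one-sided error Monte-Carlo algorithm with running time $O^*(3^k)$,*
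- *Feedback Vertex Set has no $O^*(c^k)$-time algorithm for any constant $c$, unless pw-SETH fails.*

Table 1 places these results among the known ones. Two limitations remain. Our algorithms are randomized, and we do not resolve whether these bases can be attained deterministically, which is open already for treewidth. Also, our lower bounds are consequences of pw-SETH, and we do not prove equivalences.

| Problem | treewidth | modular-tw | split-tw | clique-width | multi-cw |
|---|---|---|---|---|---|
| Steiner Tree | 3 | 3 | **3** | 3 | **3** |
| Conn. Dominating Set | 4 | 4 | **4** | 5 | 5 |
| Conn. Vertex Cover | 3 | 5 | **5** | 6 | 6 |
| Feedback Vertex Set | 3 | 5 | **5** | 6 | **none** |
| Conn. Odd Cycle Transversal | 4 | **9** | **9** | 12 | – |
| Conn. Feedback Vertex Set | 4 | **12** | **12** | 18 | – |
| Earlier work | [11] | [17] | | [4,5,6,16] | [7] |

*Table 1. Bases of the running times. Bold entries are obtained here, and a dash marks a case that we do not consider.*

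**Related work.** Sæther and Telle [22] combined splits with a treewidth-like measure in their *sm-width*. Coudert et al. [9] parameterize by the largest *size* of a prime split component. Deterministic algorithms with larger bases are known for treewidth [3] and for several dense parameters [2]. Bergougnoux et al. [1] separated multi-clique-width from clique-width by the W[1]-hard problem Max Cut. Together with [6], Theorem 4 gives such a separation for a fixed-parameter tractable problem.

Several of our ingredients come from earlier work. Consistent cuts and marker vertices are from [11]. The four ways in which a forest can meet a module, and their representation by five states, are from [17]; we extend them to splits. Counting representations of a solution, instead of the solution itself, is the idea behind the $O^*(3^k)$ algorithm of Bojikian and Kratsch [4] for clique-width. Our reductions group variables as in [21] and restrict the composition of code words as in [15]. They also use the triangle and four-cycle gadgets of [17].

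**Organization.** Section 2 defines the parameters. Section 3 develops cut-and-count for a single node of a split decomposition, and Section 4 derives Theorems 1 and 2. Section 5 gives the algorithm of Theorem 4, and Section 6 contains all lower bounds. The problems and their abbreviations ST, CDS, FVS, CFVS and $\mathrm{CD}_q$ are defined in Appendix A.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$ and use the standard notions of tree and path decompositions. To *join* two disjoint vertex sets is to add all edges between them. Input graphs have at least three vertices. All our problems except FVS are called the *connected problems*.

**Modules and twins.** A set $M\subseteq V(G)$ is a *module* if its vertices have the same neighbors outside $M$. The parameters $\operatorname{mod-tw}(G)$ and $\operatorname{mod-pw}(G)$ are the largest treewidth and pathwidth of a prime quotient graph in the modular decomposition, or $2$ if this is larger. Each such quotient is isomorphic to an induced subgraph of $G$ and has only trivial modules. The *twinclass-pathwidth* is the pathwidth of the graph obtained by keeping one vertex from each class of twins.

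**Compositions.** An *anchored graph* $(G,A)$ is a graph with a set $A\subseteq V(G)$ of *anchors*. Let $H$ be a graph with an anchored graph $(G_v,A_v)$ for each $v\in V(H)$. Their *composition over $H$* is the disjoint union of the *parts* $G_v$, with $A_u$ joined to $A_v$ for each $uv\in E(H)$.

**Split decompositions.** We use the graph-labelled trees of Gioan and Paul [14]. Let $T$ be a tree with leaf set $V(G)$ in which every inner node $t$ has a *label* $H_t$. This is a graph whose vertices are the edges of $T$ at $t$. A path of $T$ is *accessible* if any two consecutive edges on it are adjacent in the label of their common node. We call $T$ a *split decomposition* of $G$ if two vertices are adjacent in $G$ exactly when the path between them is accessible.

The *width* of $T$ is $\max_t\operatorname{tw}(H_t)$, and the *split-treewidth* $\operatorname{stw}(G)$ is the smallest possible width. A given split decomposition includes tree decompositions of its labels.

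Root $T$ at a leaf $r$. For a node $t\ne r$, let $V_t$ be the set of leaves in its subtree and let $G_t=G[V_t]$. Let $A_t$ consist of the vertices of $V_t$ whose path to the parent of $t$ is accessible. For a leaf, $V_t=A_t=\{t\}$.

For an inner node $t$, we denote the parent edge by $p\in V(H_t)$ and identify the other vertices of $H_t$ with the children of $t$. Then $G_t$ is the composition of the $(G_v,A_v)$ over $H_t-p$, and
$$A_t=\bigcup_{v\in N_{H_t}(p)}A_v .$$
If $t$ is the child of $r$, then $G$ arises from $G_t$ by joining $r$ to $A_t$.

**Multi-expressions.** A *multi-$k$-expression* builds a graph in which every vertex holds a subset of the labels $[k]$. It uses four operations:

- introducing a vertex with a set of labels;
- disjoint union;
- $\eta_{i,j}$, which joins the holders of $i$ to the holders of $j$, provided that no vertex holds both;
- $\rho_{i\to S}$, which replaces label $i$ by the set $S$ at every holder of $i$.

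We may assume that every vertex is introduced with one label and that every relabeling is $\rho_{i\to\emptyset}$ or $\rho_{i\to\{i,j\}}$ with $j\neq i$ [7]. Indeed, the general operations are sequences of $O(k)$ such operations.

**Primal pathwidth SETH.** In the *primal graph* of a formula, two variables are adjacent if they occur in a common clause.

**Conjecture 5 (pw-SETH [19]).** For no $\varepsilon>0$ can 3-SAT be solved in time $O^*((2-\varepsilon)^k)$, given a path decomposition of the primal graph of width $k$.

Our reductions are deterministic. They exclude randomized algorithms if the conjecture is assumed for randomized algorithms.

### 2.1 Parameter Relationships

**Lemma 6.** *We have $\operatorname{stw}(G)\le\operatorname{mod-tw}(G)+1$, and decompositions can be converted accordingly in polynomial time. There are graphs with $\operatorname{stw}(G)\le2$ and arbitrarily large modular-treewidth.*

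*Proof.* Refine the series and parallel nodes of the modular decomposition tree into binary nodes. Label each node by its quotient graph, and add a universal vertex for the parent edge if there is one. This is a split decomposition of the claimed width.

Now attach a pendant vertex $v'$ to every vertex $v$ of $K_n$, where $n\ge3$. This graph has only trivial modules, so its modular-treewidth is at least $n-1$. A tree with $n$ leaves whose labels are all triangles decomposes $K_n$. Replace each leaf $v$ by a node with leaves $v,v'$. Its label is a three-vertex path with the edge to $v$ in the middle. The result has width $2$. ∎

Every connected graph has a *canonical* split decomposition [10,14], which is computable in linear time [12]. Its labels are cliques, stars and *prime components*. A prime component is isomorphic to a connected induced subgraph with at least four vertices and has no split. That is, it has no cut with at least two vertices per side whose edges form a complete bipartite graph.

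**Lemma 7.** *Let $G$ be connected, and let $k$ be the largest treewidth of a prime component, or $0$ if there is none. Then $k\le\operatorname{stw}(G)\le\max(k,2)$.*

*Proof.* Clique and star labels can be refined into labels with three vertices, which gives the upper bound.

For the lower bound, view a prime component $P$ as an induced subgraph and take any split decomposition. The edges of $G$ across a tree edge form a complete bipartite graph, so one side contains at most one vertex of $P$. Orient the tree edge away from that side. A sink $t$ is an inner node, and each of its branches contains at most one vertex of $P$. Since $P$ has no isolated vertex, the paths from its vertices to $t$ are accessible. Hence $P$ is isomorphic to an induced subgraph of $H_t$. ∎

Thus algorithms for treewidth, such as the single-exponential 2-approximation of Korhonen [18], apply to split-treewidth as well.

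## 3 Cut and Count for Split-Treewidth

### 3.1 Connectivity and Acyclicity in Compositions

A set $X\subseteq V_t$ is *anchored* if every component of $G_t[X]$ meets $A_t$. In particular, the empty set is anchored. For a child $v$ of $t$, we write $X_v=X\cap V_v$.

**Lemma 8.** *Let $t$ be an inner node, $X\subseteq V_t$, and $U=\{v: X_v\neq\emptyset\}$. Then $X$ is anchored if and only if every $X_v$ is anchored and $H_t[U\cup\{p\}]$ is connected.*

*Proof.* Let $X$ be anchored. A component of $G_v[X_v]$ avoiding $A_v$ would be a component of $G_t[X]$ avoiding $A_t$, so every $X_v$ is anchored. For $v\in U$, a path in $G_t[X]$ from $X_v$ to $A_t$ projects to a walk in $H_t[U]$ from $v$ to a neighbor of $p$.

Conversely, we have $X\cap A_v\ne\emptyset$ for all $v\in U$. By induction on the distance from $p$ to $v$ in $H_t[U\cup\{p\}]$, every vertex of $X\cap A_v$ has a path to $A_t$ in $G_t[X]$. Every other vertex of $X_v$ has a path to $X\cap A_v$. ∎

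**Definition 9.** The *mark* of an anchored forest is

- $0$ if it has no anchor,
- $1$ if it has exactly one anchor,
- $2$ if it has at least two anchors, all in different components,
- $3$ if some component contains two anchors.

A map $s\colon V(H)\to\{0,1,2,3\}$ is an *acyclic marking* if

- (F1) $s(u)+s(v)\le3$ for all $uv\in E(H)$,
- (F2) every vertex in $s^{-1}(2)$ has at most one neighbor in $s^{-1}(1)$,
- (F3) $H[s^{-1}(1)]$ is a forest.

**Lemma 10.** *A composition of anchored forests over $H$ is a forest if and only if their marks form an acyclic marking. Decreasing values of an acyclic marking keeps it acyclic.*

*Proof.* Two adjacent parts of mark at least $2$ contain a four-cycle. A path between two anchors of one part forms a cycle with any anchor of an adjacent part. So (F1) is necessary. A violation of (F2) gives a four-cycle, and a violation of (F3) gives a cycle on the anchors of the parts of mark $1$.

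Now suppose that the marking is acyclic and that the composition contains a cycle. Parts of mark $0$ or $3$ have no edges to other parts, so the cycle avoids them. In the other parts, no path connects two distinct anchors, so the cycle uses only edges between parts. By (F1) and (F2), an anchor in a part of mark $2$ has at most one such edge. Thus the cycle visits only parts of mark $1$, contradicting (F3).

For the last claim, decrease one value by one. A vertex of value $3$ has only neighbors of value $0$, so it may receive value $2$. A vertex of value $2$ has at most one neighbor of nonzero value, and that value is $1$, so it may receive value $1$. Changing $1$ to $0$ violates no condition. ∎

### 3.2 Counting Typings

At each node of the decomposition we solve the following problem on its label.

**Definition 11.** A *type* is a pair $(a,s)$ of an *activity* $a\in\{0,1\}$ and a *shape* $s$. Shapes are subsets of $[q]$ for $\mathrm{CD}_q$ and elements of $\{0,1,2,3\}$ for FVS and CFVS. For ST and CDS there is only one shape. For FVS the activity is always $0$.

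Let $H$ be a graph with a distinguished vertex $p$. Let each vertex $v$ have a list $L_v$ of types with polynomially bounded integer costs $c_v(\theta)\ge0$. A *typing* chooses one type from each list, and its cost is the sum of their costs. Vertices of activity $1$ are *active*. A typing is *valid* if it satisfies those of the following conditions that apply to the problem:

- (C) Connected problems: $p$ is active and the active vertices induce a connected graph.
- (D) CDS: every inactive vertex has an active neighbor.
- (Q) $\mathrm{CD}_q$: adjacent vertices have disjoint shapes.
- (F) FVS and CFVS: the shapes form an acyclic marking.

The *load* of a list is $n_0+2n_1$, where $n_a$ depends on the listed types of activity $a$:

- For ST and $\mathrm{CD}_q$, it is their number.
- For CDS, it is their number with the inactive type counted twice.
- For FVS and CFVS, we count $1$ if shape $0$ occurs, $2$ more if shape $1$ occurs, and $2$ more if at least one of the shapes $2,3$ occurs.

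**Lemma 12.** *Suppose that all lists have load at most $\alpha$. Given a tree decomposition of $H$ of width $k$ and a field $\mathbb F$ of characteristic two and polynomial size, a randomized algorithm outputs a set of integers in time $O^*(\alpha^k)$. Each of them is the cost of a valid typing. Each cost of a valid typing is output with probability at least $1-2|V(H)|/|\mathbb F|$.*

*Proof.* Take indeterminates $x_{v,\theta}$, $m_v$, $y$ and $z$. Put $w_v(\theta)=x_{v,\theta}z^{c_v(\theta)}$ for $\theta\in L_v$, and $w_v(\theta)=0$ otherwise.

A *state* of a vertex consists of an activity, a *side* in $\{L,R\}$ if it is active, and a *local state*. In the connected problems, $p$ must be active and on side $L$. We consider
$$Z=\sum_{\sigma}\ \prod_{v\in V(H)}W_v(\sigma_v)\prod_{uv\in E(H)}W(\sigma_u,\sigma_v),$$
where $\sigma$ ranges over all assignments of states.

An edge between active vertices on different sides has weight $0$, and otherwise no weight depends on the sides. If the active vertices induce $j\ge 1$ components, then summing over the sides yields the factor $2^{j-1}$. In characteristic two, this enforces (C). We now fix the activities and define the local states and their weights.

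*ST and $\mathrm{CD}_q$.* The local states are the shapes, and the vertex weight is $w_v$ of the resulting type. Edges have weight $0$ if they violate (Q), and weight $1$ otherwise.

*CDS.* An active vertex has one local state. An inactive vertex has two, called *free* and *forbidden*. The vertex weight is $w_v$ of the type. An edge between a forbidden and an active vertex has weight $0$, and other edges have weight $1$. Summing over the local states of an inactive vertex gives the factor $1$ if it has an active neighbor, and $2=0$ otherwise. This enforces (D).

*FVS and CFVS.* Write $w_i=w_v(a,i)$, where $a$ is the activity of $v$. The local states and their weights are as follows.

| local state | $0$ | $1'$ | $1''$ | $2'$ | $2''$ |
|---|---|---|---|---|---|
| weight | $w_0$ | $w_1(1+m_vy)/y$ | $w_1/y$ | $w_2/y$ | $w_2/y+w_2+w_3$ |

An edge has weight $1$ if one of its ends has local state $0$. It has weight $y$ for the unordered pairs $(1',1')$, $(1'',1'')$, $(1',2')$ and $(1'',2')$. All other pairs have weight $0$.

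Fix the set $Y_1$ of vertices with local state $1'$ or $1''$, and the set $Y_2$ of those with local state $2'$ or $2''$. If $Y_2$ is not independent, the contribution is zero. Otherwise, the sum over the remaining choices factorizes.

A vertex of $Y_2$ with $d$ neighbors in $Y_1$ contributes $w_2+w_3$ if $d=0$, and $w_2y^{d-1}$ if $d\ge1$. A component $J$ of $H[Y_1]$ with $e$ edges contributes the product of its weights $w_1$ times
$$y^{e-|J|}\Big(1+\prod_{v\in J}(1+m_vy)\Big)=y^{e-|J|+1}\Big(\sum_{v\in J}m_v+\text{a multiple of }y\Big).$$
All factors are polynomials in $y$. The constant term of the last one is nonzero exactly if $J$ is a tree. So the constant term of their product enforces (F1)–(F3).

In every case, the coefficient of $y^0$ in $Z$ is therefore
$$\sum_{\theta\text{ valid}}P_\theta\prod_{v}w_v(\theta(v)),$$
where $P_\theta$ is a nonzero polynomial in the $m_v$ of degree at most $|V(H)|$. Distinct typings have distinct monomials in the $x_{v,\theta}$. Hence the coefficient of $y^0z^c$ is nonzero exactly if a valid typing of cost $c$ exists, and its degree is at most $2|V(H)|$.

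We substitute independent random elements of $\mathbb F$ for the $x_{v,\theta}$ and $m_v$, and output every $c$ whose coefficient is nonzero. The Schwartz–Zippel lemma [23] gives the probability bound.

After dropping states whose weight is identically zero, each vertex has at most $\alpha$ states. The standard dynamic program on the tree decomposition computes $Z$ with $O^*(\alpha^k)$ ring operations. It multiplies by an edge weight when the edge is introduced, multiplies by a vertex weight when the vertex is forgotten, and takes pointwise products at join bags. The operands are Laurent polynomials in $y$ and $z$ with polynomially bounded exponents. ∎

## 4 Split-Treewidth Algorithms

### 4.1 Dynamic Programming along the Split Decomposition

Fix a split decomposition rooted at a leaf $r$. For the connected problems, $r$ will be a vertex of the solution. Then the solution meets every $V_t$ in an anchored set.

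**Definition 13.** A set $X\subseteq V_t$ *has type* $(a,s)$ if the applicable conditions below hold.

- Connected problems: $X$ is anchored, and $a=0$ exactly if $X=\emptyset$.
- ST: $X$ contains all terminals in $V_t$.
- CDS: $X$ dominates $V_t\setminus A_t$.
- $\mathrm{CD}_q$: $G_t-X$ has a $q$-coloring that uses only colors from $s$ on $A_t\setminus X$.
- FVS and CFVS: $(G_t-X,A_t\setminus X)$ is a forest of mark at most $s$.

Let $f_t(\theta)$ be the minimum cost of a set of type $\theta$, or $\infty$ if there is none.

The *dual* $\theta^*$ of $\theta=(a,s)$ has shape $[q]\setminus s$ for $\mathrm{CD}_q$, and shape $3-s$ for FVS and CFVS. It is active in all connected problems.

**Lemma 14.** *Let $t$ be an inner node and $\theta=(a,s)$. Give $p$ the single type $\theta^*$ at cost $0$. Give each child $v$ all types on which $f_v$ is finite, with costs $f_v$. Then $f_t(\theta)$ is the minimum cost of a valid typing of $H_t$. For the connected problems, the minimum is restricted to cost zero if $a=0$ and to positive costs if $a=1$.*

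*Proof.* Vertex costs are positive, so the restriction expresses whether $X$ is empty. We show that $X\subseteq V_t$ satisfies the other conditions for type $\theta$ exactly if some valid typing gives every child $v$ a type of $X_v$. The lemma then follows, as the sets $X_v$ can be chosen independently.

Lemma 8 handles anchoredness and (C). The condition for ST splits over the children.

*CDS.* Let $X$ dominate $V_t\setminus A_t$. The vertices of $V_v\setminus A_v$ have no neighbors outside $V_v$, so $X_v$ dominates them. An inactive child is either adjacent to $p$, or its vertices lie outside $A_t$ and are dominated from an active neighbor. Thus (D) holds.

Conversely, (C) and (D) give every child $v$ an active neighbor $u$. If $u=p$, then $A_v\subseteq A_t$. Otherwise, the nonempty set $X\cap A_u$ dominates $A_v$.

*$\mathrm{CD}_q$.* Given a suitable coloring of $G_t-X$, let the shape of $v$ be the set of colors on $A_v\setminus X$. Then (Q) holds. Conversely, (Q) lets us combine the colorings of the children, and it forces the shapes of the neighbors of $p$ into $s$.

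*FVS and CFVS.* Fix an anchored forest $F$ of mark $3-s$. By Lemma 10, $G_t-X$ is a forest of mark at most $s$ exactly if its composition with $F$ over a single edge is a forest. This graph is also the composition over $H_t$ of $F$, placed at $p$, and the graphs $G_v-X_v$. Both statements of Lemma 10 together now give the claim. ∎

### 4.2 Reducing the Number of States

Let $\alpha$ be $3$, $4$, $5$, $12$ and $\alpha_q$ for ST, CDS, FVS, CFVS and $\mathrm{CD}_q$, respectively.

**Lemma 15.** *From any table $f_v$ we can select a list of load at most $\alpha$. If the tables are correct, Lemma 14 remains true with the selected lists.*

*Proof.* For ST, CDS and FVS, the full list has load at most $\alpha$. For the other problems, note that making a shape smaller preserves validity. It thus suffices to replace each omitted type by a listed one with the same activity, the same cost and a smaller shape.

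For CFVS, all inactive types of finite cost have cost $0$, and we keep only the one of smallest shape. The load is at most $2+2\cdot5=12$.

For $\mathrm{CD}_q$, let $\chi$ be the smallest $|C|$ with $f_v(0,C)<\infty$, or $\chi=q$ if there is no such $C$. Among the types of finite cost, keep $(0,C)$ for $|C|=\chi$ and $(1,C)$ for $|C|\le\chi$. The load is at most
$$\binom q\chi+2\sum_{i\le\chi}\binom qi\le\alpha_q.$$

Consider an omitted type of finite cost. Its shape $C$ satisfies $|C|>\chi$, so we can choose $C'\subset C$ of size $\chi$. By the symmetry of the colors, $f_v(0,C')=f_v(0,C)=0$. Hence any single anchor forms a set of type $(1,C')$. Every nonempty anchored set contains an anchor, so $f_v(1,C')$ and $f_v(1,C)$ both equal the minimum cost of an anchor. ∎

The next theorem is the formal version of Theorems 1 and 2.

**Theorem 16.** *Given a split decomposition of width $k$, each of ST, CDS, FVS, CFVS and $\mathrm{CD}_q$ can be solved in time $O^*(\alpha^k)$. The algorithm rejects every no-instance and accepts every yes-instance with probability at least $1/2$.*

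*Proof.* For each choice of the root $r$, we compute the tables bottom-up. At leaves we use Definition 13 directly. At inner nodes we apply Lemma 12 once per type, with the lists of Lemmas 14 and 15.

Let $t$ be the child of $r$. For FVS, Lemma 10 shows that the optimum is $\min\{c(r)+f_t(0,3),\,f_t(0,2)\}$.

For a connected problem, $X\cup\{r\}$ is a solution exactly if $X\subseteq V_t$ has some type. The cheapest solution containing $r$ therefore costs $c(r)+\min_\theta f_t(\theta)$. The empty set solves $\mathrm{CD}_q$ exactly if $f_t(0,[q-1])=0$. For the other problems, it can be tested in polynomial time.

By induction, every finite computed entry is the cost of a set of that type. So no no-instance is accepted. There are polynomially many calls to Lemma 12, say $N$, and we choose $|\mathbb F|\ge4N\max_t|V(H_t)|$. If all earlier entries are correct, then a call misses its minimum with probability at most $1/(2N)$. A union bound finishes the proof. ∎

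## 5 Steiner Tree Algorithm for Multi-Clique-Width

Fix a multi-$k$-expression of $G$ in the form of Section 2. We may assume that there is a terminal $r$.

We guess which labels will be used by a later join. The solution vertices that use such a label will become connected by that join, so we treat them as connected already. A label then needs only three states: unused, or used and on one of the two sides of a cut.

**Definition 17.** A *plan* consists of a set $X$ containing all terminals, a set $I_t\subseteq[k]$ for each node $t$ of the expression, and the choices below. The pairs $(t,i)$ with $i\in I_t$ are its *hubs*. Its *hub graph* has vertex set $X\cup\{\text{hubs}\}$, and its edges are directed *links* and undirected *cross edges*. Below, $s$ denotes a child of $t$.

- **Introduce $v$ with label $i$.** Either $I_t=\emptyset$, or $v\in X$ and $I_t=\{i\}$. In the second case there is a link $v\to(t,i)$.
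- **Union.** $I_t$ is the union of the two sets $I_s$, with links $(s,l)\to(t,l)$ for $l\in I_s$.
- **$\rho_{i\to\emptyset}$.** We require $i\notin I_s$ and set $I_t=I_s$, with links $(s,l)\to(t,l)$.
- **$\rho_{i\to\{i,j\}}$.** There are links $(s,l)\to(t,l)$ for $l\in I_s\setminus\{i\}$. If $i\in I_s$, we choose a nonempty $S\subseteq\{i,j\}$ and link $(s,i)$ to $(t,l)$ for all $l\in S$. The targets of all these links define $I_t$.
- **$\eta_{i,j}$.** If the join is *unused*, then $I_t=I_s$. It may be *used* if $i,j\in I_s$. In that case there is a cross edge between $(s,i)$ and $(s,j)$, and we choose $I_t$ with $I_s\setminus\{i,j\}\subseteq I_t\subseteq I_s$. In both cases there are links $(s,l)\to(t,l)$ for $l\in I_t$.

At the root we require $I_t=\emptyset$. Connectivity of the hub graph ignores the directions.

**Lemma 18.** *Let $X$ contain all terminals. Then $G[X]$ is connected if and only if some plan for $X$ has a connected hub graph.*

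*Proof.* Consider a plan. For a hub $h=(t,i)$, let $X(h)$ be the set of vertices of $X$ that reach $h$ along links. This set is nonempty, and all its vertices hold label $i$ at $t$. Hence for every cross edge $h'h''$, the sets $X(h')$ and $X(h'')$ are joined in $G$ and lie in one component of $G[X]$.

A hub without an outgoing link is an end of a cross edge. So every hub $h$ reaches such an end $h'$, and $X(h)\subseteq X(h')$ lies in a single component of $G[X]$. Assign this component to $h$, and assign to each vertex of $X$ its own component. The assignment is constant along links and cross edges. Thus $G[X]$ is connected if the hub graph is.

Conversely, take a spanning tree of $G[X]$. For each of its edges $uv$, pick a join $\eta_{i,j}$ creating it, such that $u$ holds $i$ and $v$ holds $j$ at the child $s$ of the join. Trace label $i$ of $u$ back to the introduction of $u$, picking at each node a label from which the current one arises. This gives a trail of node-label pairs ending in $(s,i)$. Do the same for $v$ and $j$.

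Let the hubs be the pairs on all these trails, and let the picked joins be used. At each $\rho_{i\to\{i,j\}}$, let $S$ consist of the labels to which trails continue from $i$. Trails end only at cross edges, so this is a plan. Every hub is connected to a vertex of $X$, and the ends of each tree edge are connected in the hub graph. ∎

**Theorem 19.** *Given a multi-$k$-expression, ST can be solved in time $O^*(3^k)$. The algorithm rejects every no-instance and accepts every yes-instance with probability at least $1/2$.*

*Proof.* A plan is determined by one of at most five choices per node, where the choice at an introduce node includes whether $v\in X$. Give each pair of a node and a choice its own indeterminate. The monomial of a plan is $z^{c(X)}$ times the product of the indeterminates of its choices.

Let $Z$ be the sum of these monomials over all plans and all maps from the hub graph to $\{L,R\}$ that are constant along edges and send $r$ to $L$. In characteristic two, exactly the plans with a connected hub graph remain, and they have distinct monomials. By Lemma 18, the coefficient of $z^c$ is nonzero exactly if a solution of cost $c$ exists. As in Lemma 12, we test this by evaluating all indeterminates except $z$ at random elements of a sufficiently large field.

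For $f\colon[k]\to\{0,L,R\}$, let $D_t(f)$ be the corresponding sum for the subexpression at $t$, restricted to $I_t=f^{-1}(\{L,R\})$ with each hub $(t,i)$ on side $f(i)$. Tables at introduce nodes are computed directly.

At a node with one child, every new hub is linked from an old one. So a signature of the child and a choice determine at most one signature of the parent. The table can therefore be computed with $O^*(3^k)$ operations.

For union nodes, order signatures coordinatewise by $0<L$ and $0<R$. Then $D_t(f)$ is the sum of $D_{s_1}(f_1)D_{s_2}(f_2)$ over all pairs $f_1,f_2$ whose least upper bound exists and equals $f$. With $\widehat D(f)=\sum_{f'\le f}D(f')$, this becomes
$$\widehat D_t(f)=\widehat D_{s_1}(f)\,\widehat D_{s_2}(f).$$
The transform and its inverse take $O(k3^k)$ operations when applied one coordinate at a time. Finally, $Z$ is the entry of the all-zero signature at the root. ∎

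## 6 Lower Bounds

One construction yields all bounds of Theorem 3. We first turn a formula into a sequence of steps that operate on small registers. The value of a register is carried from one step to the next by a bundle of *wires*, each of which is a small module with $\alpha$ states. Each step is implemented by *control gadgets*, which impose states on the wires through vertices called *ports*. We treat CDS, FVS, CFVS and $\mathrm{CD}_q$ together and derive ST at the end. All costs are one.

### 6.1 Grouping the Variables

A *program* has $g$ registers of $\beta$ bits and a sequence of *steps*. Each step accesses between one and three registers. An access reads and then writes a value, except that the first access to a register only writes and the last one only reads. Step $j$ has a nonempty set $O_j$ of *options*, each of which specifies all values that the step reads and writes.

Two consecutive accesses to the same register form a *bundle*. Its *left end* is the writing step and its *right end* is the reading step. A *run* chooses an option for each step such that the two ends of every bundle agree on its value.

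**Lemma 20.** *Fix $\beta\ge1$. Given a 3-CNF formula with nonempty clauses and a path decomposition of width $k$, we can construct in polynomial time a program with $g=\lceil(k+1)/\beta\rceil$ registers that has a run exactly if the formula is satisfiable.*

*Proof.* Greedily assign one of $k+1$ bit positions to each variable, so that variables sharing a bag get different positions. Begin with one step per register that writes an arbitrary value.

Then follow the decomposition. When a variable appears, add a step that may change its bit and preserves all other bits. For each clause, at one bag containing its variables, add a step that changes nothing and permits exactly the values satisfying the clause. End with one step per register that reads an arbitrary value.

After the step that introduces a variable, its bit stays fixed as long as the variable is in the bag. So runs correspond to satisfying assignments. ∎

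### 6.2 Gadget Construction and Analysis

**Conflicts.** A *conflict* between $u$ and $v$ consists of the edge $uv$ and two new cliques, each joined to $\{u,v\}$. The cliques have $q-1$ vertices for $\mathrm{CD}_q$ and one vertex for the other problems. Their vertices are *private* and get no further neighbors. A solution that contains neither $u$ nor $v$ must meet both cliques. For $q=1$, there is no such solution.

**Root.** The *root gadget* consists of a vertex $\hat r$ in conflict with two new vertices. Every solution meets this gadget. If it does so in only one vertex, then this vertex is $\hat r$.

**Control gadget.** We are given a set $O$ of options and a set of ports. Each option assigns to each port one of the statuses *kept*, *fed* or *unfed*.

Create selectors $z_o$ for $o\in O$, pairwise in conflict. For each port $x$, create vertices $x_1,x_2,x_3,y_x,\bar y_x$. Add conflicts along the cycle $x\,x_1\,x_2\,x_3$, a conflict between $y_x$ and $\bar y_x$, and the ordinary edge $xy_x$.

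Let $X_o$ contain all selectors except $z_o$ and, for each port $x$,
$$\{x_1,x_3,y_x\}\text{ if $x$ is kept},\qquad \{x,x_2,y_x\}\text{ if $x$ is fed},\qquad\{x,x_2,\bar y_x\}\text{ if $x$ is unfed}.$$
Put $z_o$ in conflict with every vertex of $X_o$ that is neither a port nor a selector. Join $\hat r$ to all vertices of the gadget that are neither ports nor private. Each set $X_o$ covers all conflicts and all edges $xy_x$. Its size is
$$\tau=|O|-1+3\cdot(\text{number of ports}).$$

**Lemma 21.** *Every solution $X$ contains at least $\tau$ vertices of a control gadget, counting private vertices. In case of equality, it meets the gadget in $X_o$ for some $o\in O$.*

*Proof.* Suppose that $d$ conflicts of the gadget have no end in $X$. Then $X$ contains at least $2d$ private vertices. Replace all private vertices of $X$ by one end of each of these $d$ conflicts. This gives a cover of all conflicts. Such a cover contains at least $|O|-1$ selectors, two vertices of each four-cycle, and one vertex of each pair $y_x,\bar y_x$. The bound follows.

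In case of equality, $d=0$, no private vertex is in $X$, and all three counts are exact. So $X$ misses exactly one selector $z_o$ and takes two opposite vertices from each four-cycle. The conflicts of $z_o$ then force the intersection to be $X_o$. ∎

In case of equality we call the gadget *tight*.

**Wires and states.** A wire is a module $M$. Every control gadget at either of its ends, called $L$ and $R$, has its own ports for $M$, and these are joined to $M$. They always include two ports $x^+$ and $x^-$.

A *state* $s$ specifies a *level* $\lambda(s)$, a *feed* $\mu\in\{0,L,R\}$, and which ports are kept. Some states also have an *owner* in $\{L,R\}$. The feed determines the status of all ports that are not kept:

- If $\mu=0$, they are all fed.
- If $\mu\in\{L,R\}$, those at end $\mu$ are fed, except for $x^-$. All others are unfed.

The rest depends on the problem.

*$\mathrm{CD}_q$.* Let $\chi$ attain the maximum in the definition of $\alpha_q$. The wire $M$ is the complete $\chi$-partite graph with parts of size two. Each gadget has further ports $b_1,\dots,b_q$ for $M$, which form a clique. There is one global clique $a_1,\dots,a_q$, and $b_c$ is adjacent to $a_{c'}$ for all $c'\ne c$.

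The $\alpha_q$ states are the pairs $(C,\mu)$ with $C\subseteq[q]$ and $|C|\le\chi$, where $\mu=0$ is allowed only if $|C|=\chi$. The kept ports are the $b_c$ with $c\notin C$. The level is $0$ if $\mu=0$, and $\max\{1,2(\chi-|C|)\}$ otherwise.

For $q=1$ we also use a *thin variant*, in which $M$ is a single vertex. Its three states are $(\{1\},0)$, $(\emptyset,L)$ and $(\emptyset,R)$, with levels $0$, $1$ and $1$.

*FVS and CFVS.* The wire $M$ is an independent set of size two for FVS and three for CFVS. Each gadget has further ports $e_1,\dots,e_4$ for $M$. We add the edge $e_1e_2$ and make $e_4$ adjacent to one global vertex $a$.

A state consists of a number $i\in\{0,1,2\}$, an owner if $i\ge1$, and a feed. For FVS the feed is always $0$, which gives $5$ states. For CFVS the feed $0$ is allowed only if $i=2$, which gives $12$ states.

The ports $e_1,e_2$ are kept if $i=0$, and the ports $e_1,e_3$ are kept if $i=1$. In addition, if there is an owner, the first control gadget at that end keeps $e_4$. The level is $|M|-i$, except that the CFVS states with feed $0$ have level $0$.

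*CDS.* The wire $M$ is a single vertex, and there are no further ports. Two states have level $1$, feed $L$ or $R$, and no kept ports. Two more have level $0$, feed $0$ and an owner. In these, the kept ports are those at the end opposite to the owner.

**Lemma 22.** *Let $X$ be a solution. If a tight control gadget at either end of $M$ has its ports set according to state $s$, then $|X\cap M|\ge\lambda(s)$.*

*Proof.* Suppose that the feed is not $0$, so the problem is a connected one. The unfed port $x^-\in X$ has no neighbor in $X\setminus M$, and $X\ne\{x^-\}$. Hence $X\cap M\ne\emptyset$. This settles CDS and the thin variant.

For $\mathrm{CD}_q$, the kept ports form a clique of size $q-|C|$ that is joined to $M$. So $M\setminus X$ meets at most $|C|$ parts, and $|X\cap M|\ge2(\chi-|C|)$.

For FVS and CFVS with $i=0$, any vertex of $M\setminus X$ would form a triangle with $e_1,e_2$. With $i=1$, any two such vertices would form a four-cycle with $e_1,e_3$. Together, these bounds give $\lambda(s)$ in all cases. ∎

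**Lemma 23.** *Let $X$ be a solution that contains $\hat r$ and avoids the global vertices $a$ or $a_1,\dots,a_q$. Suppose that all control gadgets at $M$ are tight, with state $s$ at the left end and state $s'$ at the right end. Suppose also that $|X\cap M|=\lambda(s)=\lambda(s')$. Then:*

1. *The states agree, except possibly for exchanging $L$ and $R$ in the feed or in the owner.*
2. *Their feeds are not $(R,L)$.*
3. *Their owners are not $(L,R)$ for FVS and CFVS, and not $(R,L)$ for CDS.*

*Proof.* The level determines whether the feed is $0$, whether there is an owner, and the number $i$ or $|C|$. For the first claim it remains to show $C=C'$ for $\mathrm{CD}_q$, which is immediate if $q=1$.

Take a $q$-coloring of $G-X$ and name the colors so that $a_c$ has color $c$. Every kept $b_c$ then has color $c$, so $M\setminus X$ uses only colors from $C\cap C'$. If $C\ne C'$, this gives $|X\cap M|\ge2(\chi-|C|+1)>\lambda(s)$, a contradiction.

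If the feeds are $(R,L)$, then no port of $M$ is fed. The vertices of $X$ in $M$ and among its ports form a nonempty set with no further neighbor in $X$. This set does not contain $\hat r$, which contradicts the connectivity of $X$.

For FVS and CFVS, owners $(L,R)$ mean that both ends keep a port $e_4$. Since $\lambda(s)<|M|$, some vertex of $M$ lies outside $X$. It forms a four-cycle with these two ports and $a$.

For CDS, owners $(R,L)$ mean that all ports are kept and $X\cap M=\emptyset$. So $M$ is not dominated. ∎

### 6.3 Complete Construction

**Setup.** Let $S$ be the set of states and $\alpha=|S|$. Let $h$ be a large constant multiple of $\alpha$. A word in $S^h$ is *balanced* if every state occurs exactly $h/\alpha$ times. All balanced words have the same sum $\Lambda$ of levels.

The number of balanced words is the largest of at most $(h+1)^\alpha$ multinomial coefficients with sum $\alpha^h$. Thus, for
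$$\beta=\lfloor h\log_2\alpha-\alpha\log_2(h+1)\rfloor,$$
we can fix an injection $\kappa$ from $\{0,1\}^\beta$ to the balanced words. We apply Lemma 20 with this $\beta$.

**The graph.** The graph $G$ contains the root gadget, the global vertices, and $h$ wires for each bundle. For each step $j$, it contains $\gamma=3\Lambda+1$ control gadgets with option set $O_j$. Each of them has ports for all wires of the bundles that have an end at step $j$. An option that gives a bundle the value $v$ sets the ports of its wires according to the word $\kappa(v)$. For all $o\ne o'$, we also add conflicts between the selectors $z_o$ and $z_{o'}$ of different gadgets of the same step.

Let $\tau_j$ be the value of $\tau$ at step $j$, and let $d_j\le3$ be the number of bundles that this step writes. The budget is
$$B=1+\sum_j(\gamma\tau_j+d_j\Lambda).$$

**Lemma 24.** *If the program has a run, then $G$ has a solution of size $B$.*

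*Proof.* Let $X$ contain $\hat r$ and, in each control gadget, the set $X_o$ for the chosen option. Each wire has the same state $s$ at both ends, and we add $\lambda(s)$ of its vertices to $X$. For a multipartite wire with $|C|<\chi$, we choose $\chi-|C|$ whole parts. Then $|X|=B$.

We first show that $X$ is connected in the connected problems. The vertices of $X\setminus\{\hat r\}$ that are neither ports nor wire vertices are adjacent to $\hat r$. Every fed port $x$ reaches $\hat r$ through $y_x$. If a wire has feed $0$, then it avoids $X$ and all its ports in $X$ are fed. Otherwise, $X\cap M$ is nonempty and is joined to all ports of $M$, including a fed port $x^+$.

The set $X$ covers all conflicts, all edges $xy_x$ and all edges at $\hat r$. For CDS, it follows that every vertex outside the wires is dominated. A wire vertex is in $X$ or is dominated by the ports of its owner.

For the other problems, each private clique is joined to at most one vertex of $G-X$. It therefore affects neither acyclicity nor $q$-colorability. All remaining edges of $G-X$ run among kept ports, wire vertices and global vertices.

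For $\mathrm{CD}_q$, give color $c$ to $a_c$ and to every kept $b_c$. Color the remaining parts of each wire with the colors in its set $C$.

For FVS and CFVS, the kept ports of a wire with $i=0$ form a matching. If $i=1$, the remaining wire vertex is the center of a star on the kept ports. If $i=2$, the only kept port $e_4$ is the center of a star on the remaining wire vertices. Each star is attached to $a$ by a single edge, so $G-X$ is a forest. ∎

**Lemma 25.** *If $G$ has a solution $X$ of size at most $B$, then the program has a run.*

*Proof.* Consider the control gadgets of step $j$ together with the wires that it writes. If none of these gadgets is tight, then $X$ has at least $\gamma\tau_j+\gamma>\gamma\tau_j+d_j\Lambda$ vertices there. If one is tight, then Lemmas 21 and 22 give at least $\gamma\tau_j+d_j\Lambda$ vertices.

These vertex sets are disjoint from each other and from the root gadget. Hence all bounds hold with equality. All control gadgets are tight, $\hat r\in X$, and $X$ has no other vertex outside the control gadgets and wires. In particular, the conflicts between gadgets force all gadgets of a step to select the same option.

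Fix a bundle. Let $(s_1,\dots,s_h)$ and $(s'_1,\dots,s'_h)$ be the words at its left and right end. By the equality above, $X$ contains exactly $\lambda(s_l)$ vertices of the $l$-th wire. Lemma 22 at the right end gives $\lambda(s'_l)\le\lambda(s_l)$. Both sums of levels equal $\Lambda$, so $\lambda(s'_l)=\lambda(s_l)$ for all $l$, and Lemma 23 applies to every wire.

Both words contain equally many states with feed $L$, and no wire has feeds $(R,L)$. So no wire has feeds $(L,R)$ either. The same count shows that the owners agree. Hence the two words are equal, and so are the values at the two ends of the bundle. ∎

**Lemma 26.** *The graph $G$ has modular-pathwidth at most $hg+O(1)$. For $\mathrm{CD}_1$, FVS and CFVS, the same bound holds for the twinclass-pathwidth. For CDS and the thin variant, it holds for the pathwidth. The decompositions can be computed in polynomial time.*

*Proof.* Let $G'$ arise by keeping one vertex of each wire. For step $j$, form a bag containing

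- the root gadget and the global vertices,
- the control gadgets of step $j$ and the private vertices of the conflicts between them,
- the wires of all bundles written no later and read no earlier than step $j$.

There are at most $g+3$ such bundles, and everything else in the bag has constant size. These bags form a path decomposition of $G'$ of width $hg+O(1)$.

Wires are modules. So an induced subgraph with only trivial modules either lies inside one wire or meets each wire in at most one vertex. Hence every prime quotient graph has constant size or is isomorphic to an induced subgraph of $G'$.

If the wires are independent sets, then they consist of twins, and the twinclass quotient is an induced subgraph of $G'$. If the wires are single vertices, then $G=G'$. ∎

The next theorem is the formal version of Theorem 3.

**Theorem 27.** *Assume pw-SETH and let $\varepsilon>0$. Even with unit costs and a given decomposition of width $k$, there is no $O^*((\alpha-\varepsilon)^k)$-time algorithm in any of the following cases:*

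- *ST with $\alpha=3$ or CDS with $\alpha=4$, for pathwidth;*
- *$\mathrm{CD}_1$ or FVS with $\alpha=5$, or CFVS with $\alpha=12$, for twinclass-pathwidth;*
- *any of these problems with the same base, or $\mathrm{CD}_q$ with $\alpha=\alpha_q$, for modular-pathwidth.*

*Proof.* For ST, start from the thin variant, which has three states. Subdivide every edge, make the new vertices terminals, and increase the budget by $|E(G)|$. A set $X\subseteq V(G)$ together with all terminals is connected exactly if $X$ is a connected vertex cover of $G$. The pathwidth grows by at most one, and it also bounds the pathwidth of the prime quotient graphs.

We may assume $\alpha-\varepsilon>1$. By Lemmas 20 and 24–26, an algorithm as in the statement decides formulas with a path decomposition of width $k'$ in time
$$O^*\big((\alpha-\varepsilon)^{hg}\big)=O^*\big(2^{k'(h/\beta)\log_2(\alpha-\varepsilon)}\big).$$
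As $h$ grows, $h/\beta$ tends to $1/\log_2\alpha$. For a sufficiently large constant $h$, the coefficient of $k'$ in the exponent is less than one. This contradicts pw-SETH. ∎

By Lemma 6, all bases of Theorem 16 are thus optimal for both modular-treewidth and split-treewidth.

### 6.4 Feedback Vertex Set Parameterized by Multi-Clique-Width

When vertices hold several labels, different joins can create the same edge. This lets us test two permutations of $[w]$ for equality with only $2w$ labels.

**Theorem 28.** *Unless pw-SETH fails, there is no constant $c$ such that FVS with unit costs can be solved in time $O^*(c^k)$, given a multi-$k$-expression.*

*Proof.* Fix a large constant $w$ and let $\beta=\lfloor\log_2w!\rfloor$. Identify the register values with distinct permutations of $[w]$, and apply Lemma 20 to a formula with a path decomposition of width $k'$.

Create the root gadget and one control gadget per step, but no wires. For each bundle and all $i,j\in[w]$, the left end has ports $u_{ij},u'_{ij}$ and the right end has a port $v_{ij}$. Make $u_{ij}$ and $u'_{ij}$ adjacent to $v_{i'j'}$ whenever $i=i'$ or $j=j'$. An option that gives the bundle the value $\pi$ keeps the ports with $j=\pi(i)$ and feeds all others. The budget is one plus the sum of the values $\tau$ of all control gadgets.

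By Lemma 21, a solution within the budget consists of $\hat r$ and one set $X_o$ per step. Consider such a set and a bundle with left value $\pi$ and right value $\sigma$.

- If $\pi=\sigma$, then the kept ports of the bundle induce $w$ disjoint paths on three vertices.
- If $j=\pi(i)\ne\sigma(i)$ for some $i$, then $u_{ij}$ and $u'_{ij}$ form a four-cycle with $v_{i,\sigma(i)}$ and $v_{\sigma^{-1}(j),j}$.

All other remaining edges lead to private vertices of degree one. So a solution within the budget exists exactly if the program has a run.

To construct the graph, reserve $w$ *row labels* and $w$ *column labels* for each register. Build the root gadget, and keep a private label on $\hat r$. Then process the steps in order:

1. Introduce the constantly many vertices of the control gadget with distinct temporary labels. Create its edges and the edges to $\hat r$.
2. For each register that is read, join every port $v_{ij}$ to its row label $i$ and to its column label $j$. Then erase all labels of this register.
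3. For each register that is written, add its row label $i$ and its column label $j$ to $u_{ij}$ and $u'_{ij}$.
4. Erase the temporary labels.

This is a multi-expression with $2wg+O(1)$ labels. An $O^*(c^k)$-time algorithm would therefore decide the formula in time $O^*(2^{k'(2w/\beta)\log_2c})$. Since $2w/\beta$ tends to zero as $w$ grows, this contradicts pw-SETH. ∎

## References

1. B. Bergougnoux, V. Chekan, S. Kratsch: Tight bounds for some W[1]-hard problems parameterized by multi-clique-width. arXiv:2604.25841 (2026).
2. B. Bergougnoux, M. M. Kanté: More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. SIAM J. Discrete Math. 35 (2021).
3. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof: Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. Inf. Comput. 243 (2015).
4. N. Bojikian, S. Kratsch: A tight Monte-Carlo algorithm for Steiner Tree parameterized by clique-width. ICALP 2024. arXiv:2307.14264.
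5. N. Bojikian, S. Kratsch: Tight bounds for Connected Odd Cycle Transversal parameterized by clique-width. IPEC 2025. arXiv:2402.08046.
6. N. Bojikian, S. Kratsch: Tight bounds for Feedback Vertex Set parameterized by clique-width. ICALP 2026. arXiv:2512.01900.
7. V. Chekan, S. Kratsch: Tight algorithmic applications of clique-width generalizations. MFCS 2023. arXiv:2307.04628.
8. W. H. Cunningham, J. Edmonds: A combinatorial decomposition theory. Canad. J. Math. 32 (1980).
9. D. Coudert, G. Ducoffe, A. Popa: Fully polynomial FPT algorithms for some classes of bounded clique-width graphs. arXiv:1707.05016.
10. W. H. Cunningham: Decomposition of directed graphs. SIAM J. Algebraic Discrete Methods 3 (1982). See [8] for the underlying decomposition theory.
11. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, J. O. Wojtaszczyk: Solving connectivity problems parameterized by treewidth in single exponential time. ACM Trans. Algorithms 18 (2022). Full version: arXiv:1103.0534.
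12. E. Dahlhaus: Parallel algorithms for hierarchical clustering and applications to split decomposition and parity graph recognition. J. Algorithms 36 (2000).
13. M. Fürer: Multi-clique-width. ITCS 2017.
14. E. Gioan, C. Paul: Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. Discrete Appl. Math. 160 (2012).
15. F. Hegerfeld, S. Kratsch: Towards exact structural thresholds for parameterized complexity. IPEC 2022.
16. F. Hegerfeld, S. Kratsch: Tight algorithms for connectivity problems parameterized by clique-width. ESA 2023. arXiv:2302.03627.
17. F. Hegerfeld, S. Kratsch: Tight algorithms for connectivity problems parameterized by modular-treewidth. WG 2023. arXiv:2302.14128.
18. T. Korhonen: A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
19. M. Lampis: The primal pathwidth SETH. SODA 2025.
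20. M. Lampis, M. Vasilakis: The primal pathwidth ETH. arXiv:2612.30809 (2026).
21. D. Lokshtanov, D. Marx, S. Saurabh: Known algorithms on graphs of bounded treewidth are probably optimal. ACM Trans. Algorithms 14 (2018).
22. S. H. Sæther, J. A. Telle: Between treewidth and clique-width. arXiv:1404.7758.
23. J. T. Schwartz: Fast probabilistic algorithms for verification of polynomial identities. J. ACM 27 (1980).

## A Problem Definitions

The input of each problem contains a graph $G=(V,E)$, positive integer vertex costs $c$ bounded by a polynomial in $|V|$, and a budget $B$. The question is whether there is a *solution* $X\subseteq V$ with $c(X)\le B$. The empty graph counts as connected. Solutions are defined as follows.

- **Steiner Tree (ST).** The input also contains a set of terminals. The set $X$ contains all terminals, and $G[X]$ is connected.
- **Connected Dominating Set (CDS).** We have $N[X]=V$, and $G[X]$ is connected.
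- **Feedback Vertex Set (FVS).** The graph $G-X$ is a forest.
- **Connected Feedback Vertex Set (CFVS).** The graph $G-X$ is a forest, and $G[X]$ is connected.
- **Connected Deletion to $q$-Colorable ($\mathrm{CD}_q$).** The graph $G-X$ has a proper coloring with colors from $[q]$, and $G[X]$ is connected. The cases $q=1$ and $q=2$ are Connected Vertex Cover and Connected Odd Cycle Transversal.
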